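\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ten}{\otimes}
\newcommand{\hten}{\mathbin{\widehat{\otimes}}}
\newcommand{\bten}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Quantum majorization without injectivity]
{Quantum majorization on von Neumann algebras:\\ a short proof without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
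\subjclass[2020]{Primary 46L07; Secondary 46L10, 81P45.}

\begin{abstract}
We give a short proof of the theorem of Ganesan, Gao, Pandey and Plosker that
describes quantum majorization on semifinite von Neumann algebras through the
operator space projective tensor norm. The Hahn--Banach theorem provides a
complete contraction, and a corner of this map is automatically unital,
completely positive and normal. The argument shows that the injectivity
hypothesis of the theorem can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Majorization compares two probability vectors by asking whether one is a noisy
image of the other. Asked for families of distributions, the same question
leads to Blackwell's comparison of experiments \cite{Bla53}, whose quantum
versions were developed in \cite{Shm05,Che09,Mat10,Bus12,Jen16}. Gour,
Jennings, Buscemi, Duan and Marvian \cite{GJB} studied its bipartite form under
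the name of quantum majorization.

Let $\rho,\si$ be density operators on a finite dimensional Hilbert space
$H_A\ten H_B$. One says that $\rho$ \emph{quantum majorizes} $\si$ when
$\si=\Phi\ten\id(\rho)$ for some completely positive trace preserving (CPTP)
map $\Phi$ on the system $A$. Such a map cannot decrease the conditional
min-entropy
\[
H_{min}(B|A)_\rho=-\log\inf\{\operatorname{tr}(\omega)\mid \rho\le\omega\ten 1\},
\]
and this monotonicity has a converse.

\medskip
\noindent\textbf{Theorem (\cite{GJB}).} \emph{The state $\rho$ quantum
majorizes $\si$ exactly when
\[
H_{min}(B'|A)_{\id\ten\Psi(\rho)}\le H_{min}(B'|A)_{\id\ten\Psi(\si)}
\]
for every CPTP map $\Psi$ from $B$ to a finite dimensional system $B'$.}
\medskip

The infimum defining $H_{min}$ is the norm of $\rho$ in the operator space
projective tensor product $S_1(H_A)\hten B(H_B)$. Starting from this fact,
Ganesan, Gao, Pandey and Plosker \cite[Theorems 1.1 and 3.8]{GGPP} proved the
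following result for injective $\M$, and left the non-injective case open. The
purpose of this note is to give a short proof, which covers both cases.

\begin{theorem}[cf.\ Theorem \ref{main}]\label{intro}
Let $\M\neq\mathbb C$ and $\N$ be semifinite von Neumann algebras, and let
$\rho,\si\in L_1(\M\bten\N)$ be density operators. Then
$\si=\Phi\ten\id(\rho)$ for some CPTP map $\Phi:L_1(\M)\to L_1(\M)$ if and only
if
\[
\|\id\ten\Psi(\rho)\|_{L_1(\M)\hten e\M e^{op}}\ \ge\
\|\id\ten\Psi(\si)\|_{L_1(\M)\hten e\M e^{op}}
\]
whenever $e\in\M$ is a projection of finite trace and
$\Psi:L_1(\N)\to L_1(e\M e^{op})\cap e\M e^{op}$ is CPTP.
\end{theorem}

The assumption $\M\ne\mathbb C$ is tacit in \cite{GGPP}, and the statement is
false without it (Remark~\ref{scalar}).

The proof in \cite{GGPP}, the only earlier one we know of, separates $\si$ from
the set of states $\Phi\ten\id(\rho)$. It therefore has to show that this set
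is closed, and that the projective norm of a positive element is a supremum
over CPTP maps. The second point takes most of the work. It rests on
vector-valued noncommutative $L_1$-spaces, a Grothendieck--Pietsch argument, a
Choi correspondence and the approximation property of injective algebras
\cite[Lemma 3.1 to Proposition 3.6]{GGPP}.

We need neither point. The projective norm is always a supremum over complete
contractions, so we first look only for a complete contraction that carries
$\rho$ to a functional dominating $\si$ on positive product elements. A
contraction cannot increase the total mass, so the domination is an equality.
After compression to the support of the first marginal of $\rho$, the equality
forces the map to be unital, hence completely positive, and it also forces
normality. This is Proposition \ref{key}. Two explicit families of maps $\Psi$
then verify its hypotheses.

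Several ingredients have earlier sources. The use of operator space duality for
this problem is due to \cite{GGPP}, and our two families of maps $\Psi$ are
adapted from the end of the proof of Theorem~3.8 there. Complete contractions
appear in \cite[Theorem 5.2]{GGPP}, an analogue for abstract operator spaces
under reflexivity or approximation hypotheses. Our form of the Hahn--Banach
theorem is that of Mazur and Orlicz \cite{MO53}, and we include Pt\'ak's short
argument for it \cite{Pta56}. That a unital completely positive map relating
two families of normal states can be made normal is known from
\cite[proof of Lemma 3.12]{GJ07}, and compression to the support is a standard
device in that setting \cite[Section II.B]{Kur18}. We neither use nor reprove
the separate result of \cite[Section 3.1]{GGPP} that expresses the projective
norm through $H_{min}$ when $\M$ is injective.

Section \ref{prelim} lists the textbook facts that we use. Section \ref{VNA}
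proves the main theorem, and then derives its versions for families of states
and for channel factorization.

\section{Operator Space Preliminaries}\label{prelim}

We abbreviate completely bounded, completely positive and unital completely
positive to CB, CP and UCP. The symbols $\ten$, $\hten$ and $\bten$ stand for
the algebraic, the operator space projective and the von Neumann algebra tensor
products. Let $\A,\B$ be von Neumann algebras with preduals $\A_*,\B_*$. The
first three facts below are in \cite[Sections 7.1 and 7.2]{ER00}, and the last
is in \cite[Chapter 3]{Pau02}.
\begin{enumerate}
\item[(F1)] The projective norm satisfies $\|x\ten y\|=\|x\|\|y\|$. For CB maps
$S$ and $T$, the map $S\ten T$ between projective tensor products has norm at
most $\|S\|_{cb}\|T\|_{cb}$.
\item[(F2)] $(\A_*\hten\A)^*=CB(\A,\A)$ isometrically, with the pairing
$\langle u,\xi\ten a\rangle=\xi(u(a))$.
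\item[(F3)] $(\A\bten\B)_*=\A_*\hten\B_*$.
\item[(F4)] A unital linear map between unital $C^*$-algebras is completely
contractive if and only if it is CP.
\end{enumerate}
We write $\|\cdot\|_\wedge$ for the norm of $\A_*\hten\A$. For a projection
$e\in\A$, both the inclusion $e\A e\subset\A$ and its left inverse
$a\mapsto eae$ are complete contractions. Hence, by (F1), the norm of
$\A_*\hten e\A e$ is the restriction of $\|\cdot\|_\wedge$.

Now let $\M,\N$ be equipped with normal faithful semifinite traces. We put
\[
\A=\M^{op},\qquad \B=\N^{op},
\]
and write $\tau$ for the trace of $\A$. With the conventions of \cite{GGPP},
the trace pairings identify $L_1(\M)=\A_*$, $L_1(\N)=\B_*$ and
$L_1(\M\bten\N)=(\A\bten\B)_*$. Density operators become normal states, and the
CPTP maps $\Phi$ on $L_1(\M)$ are the maps $\xi\mapsto\xi\circ w$ with
$w:\A\to\A$ normal UCP. In particular, they are complete contractions. Since
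$\A\ten\B$ is weak$^*$-dense in $\A\bten\B$,
\begin{equation}\label{heis}
\Phi\ten\id(\rho)=\si\quad\Longleftrightarrow\quad
\rho(w(a)\ten b)=\si(a\ten b)\ \text{ for all } a\in\A,\ b\in\B .
\end{equation}
The projections $e\in\A$ with $\tau(e)<\infty$ form an increasing net that
converges strongly to $1$.

If $\Psi:\B_*\to\A$ is CB, then $\id\ten\Psi$ maps $L_1(\M\bten\N)$ into
$\A_*\hten\A$ by (F1) and (F3). Accordingly, a map into
$L_1(e\A e)\cap e\A e$ is understood to be CB into $e\A e$; nothing depends on
this convention (Remark \ref{conv}). Such a map is \emph{entanglement-breaking
with finitely many outcomes} if it has the form
$\Psi(\eta)=\sum_{j=1}^n\eta(m_j)\omega_j$, where $m_j\in\B_+$,
$\sum_j m_j=1$, and the $\omega_j\in e\A e$ are density operators.

\section{Quantum majorization on von Neumann algebras}\label{VNA}

\subsection{From complete contractions to channels}
No trace is needed in this subsection.

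\begin{prop}\label{key}
Let $(\rho_i)_{i\in I}$ and $(\si_i)_{i\in I}$ be positive normal functionals on
a von Neumann algebra $\A$, with $\rho_i(1)=\si_i(1)$ for all $i$. Suppose that
\begin{equation}\label{hyp}
\sum_i\si_i(a_i)\le\Big\|\sum_i\rho_i\ten a_i\Big\|_\wedge
\end{equation}
for every finitely supported family $(a_i)$ in $\A_+$. Then there is a normal
UCP map $w:\A\to\A$ with $\rho_i\circ w=\si_i$ for all $i$.
\end{prop}

\begin{proof}
We first find a complete contraction with this property. For
$z\in\A_*\hten\A$, let
\[
q(z)=\inf\Big\{\Big\|z+\sum_i\rho_i\ten a_i\Big\|_\wedge-\sum_i\si_i(a_i)\Big\},
\]
the infimum being over the finitely supported families in $\A_+$. By
\eqref{hyp}, $-\|z\|_\wedge\le q(z)\le\|z\|_\wedge$, and $q$ is sublinear
because these families form a convex cone. The Hahn--Banach theorem gives a
real linear functional $\ell\le q$. As $\ell\le\|\cdot\|_\wedge$, (F2) shows
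that $\ell=\Re\langle u,\cdot\rangle$ for a complete contraction $u:\A\to\A$.
For $a\in\A_+$ we have $\ell(-\rho_i\ten a)\le q(-\rho_i\ten a)\le-\si_i(a)$,
that is,
\[
\Re\rho_i(u(a))\ge\si_i(a).
\]
Replace $u$ by the complete contraction $a\mapsto\frac12(u(a)+u(a^*)^*)$. Then
$u$ preserves adjoints, and $\rho_i\circ u-\si_i$ is a positive functional. Its
value at $1$ is at most $\rho_i(1)-\si_i(1)=0$. Hence $\rho_i\circ u=\si_i$.

Next let $p$ be the supremum of the support projections of the $\rho_i$, and
define the complete contraction
\[
v:\A\to p\A p,\qquad v(a)=p\,u(a)\,p .
\]
We still have $\rho_i\circ v=\si_i$. Moreover, a positive $c\in p\A p$ with
$\rho_i(c)=0$ for all $i$ is zero, because $c^{1/2}$ annihilates each support
projection and hence $p$. We use this twice.

First, $c=p-v(1)$ is positive, since $u(1)$ is a self-adjoint contraction, and
$\rho_i(c)=\rho_i(1)-\si_i(1)=0$. So $v(1)=p$, and $v$ is CP by (F4). Second,
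if $a_\alpha\downarrow0$ in $\A$, then $v(a_\alpha)$ decreases to some
$c\ge0$ in $p\A p$, and $\rho_i(c)=\lim_\alpha\si_i(a_\alpha)=0$. So $c=0$, and
$v$ is normal.

Finally, take any normal state $\varphi$ on $\A$ and set
$w(a)=v(a)+\varphi(a)(1-p)$. This map is normal and UCP, and
$\rho_i\circ w=\si_i$ because $\rho_i(1-p)=0$.
\end{proof}

\subsection{Quantum Majorization}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\M,\N$ be semifinite von Neumann algebras, and let
$\rho,\si\in L_1(\M\bten\N)$ be density operators. Consider the following
conditions.
\begin{enumerate}
\item[i)] $\si=\Phi\ten\id(\rho)$ for some CPTP map $\Phi:L_1(\M)\to L_1(\M)$.
\item[ii)] Every CP and CB map $\Psi:L_1(\N)\to\M^{op}$ satisfies
\[
\|\id\ten\Psi(\rho)\|_{L_1(\M)\hten\M^{op}}\ge
\|\id\ten\Psi(\si)\|_{L_1(\M)\hten\M^{op}} .
\]
\item[iii)] For each projection $e\in\M$ of finite trace, every CPTP map
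$\Psi:L_1(\N)\to L_1(e\M e^{op})\cap e\M e^{op}$ satisfies
\[
\|\id\ten\Psi(\rho)\|_{L_1(\M)\hten e\M e^{op}}\ge
\|\id\ten\Psi(\si)\|_{L_1(\M)\hten e\M e^{op}} .
\]
\item[iv)] The inequality in {\rm iii)} holds whenever $\Psi$ is
entanglement-breaking with finitely many outcomes.
\end{enumerate}
Then {\rm i)} and {\rm ii)} are equivalent. If $\M\ne\mathbb C$, all four
conditions are equivalent.
\end{theorem}

The third condition of \cite[Theorem 3.8]{GGPP}, which allows all
entanglement-breaking maps, lies between iii) and iv) and is therefore covered
as well.

\begin{proof}
If i) holds, then $\id\ten\Psi(\si)$ is the image of $\id\ten\Psi(\rho)$ under
$\Phi\ten\id$, which is a contraction by (F1). This gives ii) and iii), and
iii) contains iv).

For the converses, let $I=\{b\in\B\mid 0\le b\le1\}$. For
$\theta\in\{\rho,\si\}$ and $b\in I$, the functional
$\theta_b=\theta(\,\cdot\ten b)$ on $\A$ is positive and normal, with norm
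$\theta(1\ten b)$. Let $P$ be the set of finite sums $x=\sum_ja_j\ten b_j$ with
$a_j\in\A_+$ and $b_j\in I$. Each $x\in P$ defines a CP and CB map
$\Psi_x(\eta)=\sum_j\eta(b_j)a_j$ from $\B_*$ to $\A$, and we write
\[
\theta[x]:=\id\ten\Psi_x(\theta)=\sum_j\theta_{b_j}\ten a_j .
\]
Pairing with the identity map in (F2) gives
\begin{equation}\label{triv}
\si(x)\le\|\si[x]\|_\wedge .
\end{equation}
By Proposition \ref{key}, applied to $(\rho_b)_{b\in I}$ and $(\si_b)_{b\in I}$,
and by \eqref{heis}, condition i) will follow from
\[
\text{(a)}\ \ \si(1\ten b)=\rho(1\ten b)\ \text{ for } b\in I,
\qquad\quad
\text{(b)}\ \ \si(x)\le\|\rho[x]\|_\wedge\ \text{ for } x\in P.
\]
In (a) it is enough to prove ``$\le$'', since $b$ can be replaced by $1-b$.

\smallskip
ii)$\Rightarrow$i). Condition ii) for $\Psi_x$, together with \eqref{triv},
gives (b). Taking $x=1\ten b$ in (b) gives (a).

\smallskip
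iv)$\Rightarrow$i). Call $x=\sum_ja_j\ten b_j\in P$ a \emph{test} if the $a_j$
lie in a corner $e\A e$ with $\tau(e)<\infty$ and $\sum_j\tau(a_j)b_j$ is a
scalar. For a nonzero test, $\Psi_x$ is a positive multiple of a map allowed in
iv). So $\|\si[x]\|_\wedge\le\|\rho[x]\|_\wedge$ for every test $x$.

To prove (a), note that $\A\ne\mathbb C$ contains two orthogonal nonzero
projections, which by semifiniteness can be taken of finite trace. Let $f$ be
one of them and let $e$ be their sum. For $b\in I$, consider the test
\[
y=\frac{f}{\tau(f)}\ten b+\frac{e}{\tau(e)}\ten(1-b).
\]
For $\theta\in\{\rho,\si\}$ we have
\[
\|\theta[y]\|_\wedge=\frac{\theta(1\ten b)}{\tau(f)}+\frac{1-\theta(1\ten b)}{\tau(e)} .
\]
Here ``$\le$'' is the triangle inequality, and ``$\ge$'' follows by pairing with
the UCP map $a\mapsto\tau(f)^{-1}\tau(faf)1$, which sends both $f$ and $e$ to
$1$. Since $\tau(f)<\tau(e)$, the right side is strictly increasing in
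$\theta(1\ten b)$. Thus $\si(1\ten b)\le\rho(1\ten b)$, and (a) holds.

To prove (b), fix $x=\sum_ja_j\ten b_j\in P$, and now let $e$ be any nonzero
projection of finite trace. Put $t_j=\tau(ea_je)/\tau(e)$, so that
$0\le t_j\le\|a_j\|$. Then
\[
x_e=\sum_j ea_je\ten b_j+\sum_j t_je\ten(1-b_j)
\]
is a test, because $ea_je$ and $t_je$ have the same trace. By \eqref{triv} and
(F1),
\[
\si(x_e)\le\|\si[x_e]\|_\wedge\le\|\rho[x_e]\|_\wedge
\le\|\rho[x]\|_\wedge+\sum_jt_j\,\rho\big(1\ten(1-b_j)\big).
\]
By (a), we may replace $\rho$ by $\si$ in the last sum. Rearranging, we get
\begin{align*}
\sum_j\si(ea_je\ten b_j)
&\le\|\rho[x]\|_\wedge+\sum_jt_j\,\si\big((1-e)\ten(1-b_j)\big)\\
&\le\|\rho[x]\|_\wedge+\si\big((1-e)\ten1\big)\sum_j\|a_j\| .
\end{align*}
Since $\si$ is normal, letting $e\uparrow1$ yields (b).
\end{proof}

\begin{rem}\label{scalar}
If $\M=\mathbb C$, then i) says that $\rho=\si$. The only map $\Psi$ in iii) is
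then a multiple of the trace, so iii) holds for all $\rho$ and $\si$. Hence
this case must be excluded, also in \cite{GGPP}, whose proof likewise uses two
nested nonzero projections.
\end{rem}

\begin{rem}\label{conv}
One could also admit in iii) CPTP maps with range in $e\M e^{op}$ that are not
CB into $e\M e^{op}$. For such a map, the norm of the density operator
$\id\ten\Psi(\rho)$ is read as the infimum of the norms of its representatives
in $L_1(\M)\hten e\M e^{op}$, and as $+\infty$ if there is none. The theorem is
unchanged. Under i), the contraction $\Phi\ten\id$ sends representatives for
$\rho$ to representatives for $\si$, and the converse uses only the finite rank
maps of iv).
\end{rem}

\begin{rem}
The trace of $\N$ plays no role in the proof, and that of $\M$ enters only
through iii) and iv). Written in terms of $\A_*$ and $\B_*$, the equivalence of
i) and ii) thus holds for normal states on $\A\bten\B$ with $\A,\B$ arbitrary,
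including type III.
\end{rem}

Proposition \ref{key} also gives the criterion for converting one family of
states into another, which is treated in \cite[Theorem 3.10]{GGPP} for
injective $\M$ and countable families.

\begin{cor}\label{family}
Let $\M$ be semifinite, and let $(\rho_i)_{i\in I}$, $(\si_i)_{i\in I}$ be
families of density operators in $L_1(\M)$. Some CPTP map sends each $\rho_i$ to
$\si_i$ if and only if
\[
\Big\|\sum_i\lambda_i\rho_i\ten\omega_i\Big\|_\wedge\ge
\Big\|\sum_i\lambda_i\si_i\ten\omega_i\Big\|_\wedge
\]
for all finitely supported probability distributions $(\lambda_i)$, all
projections $e$ of finite trace and all density operators
$\omega_i\in e\M e^{op}$.
\end{cor}

\begin{proof}
Necessity follows from (F1). Conversely, let $(a_i)$ be a finitely supported
family in $\A_+$. By (F2), the rescaled hypothesis and (F1),
\[
\sum_i\si_i(ea_ie)\le\Big\|\sum_i\si_i\ten ea_ie\Big\|_\wedge
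\le\Big\|\sum_i\rho_i\ten ea_ie\Big\|_\wedge
\le\Big\|\sum_i\rho_i\ten a_i\Big\|_\wedge .
\]
Letting $e\uparrow1$ gives \eqref{hyp}, so Proposition \ref{key} applies.
\end{proof}

\subsection{Channel factorization}
A channel is determined by its values on states, so injectivity can be removed
from \cite[Theorem 3.13]{GGPP} too.

\begin{cor}
Let $\M,\N$ be semifinite, and let $T,S:L_1(\N)\to L_1(\M)$ be CPTP. Then
$S=\Phi\circ T$ for some CPTP map $\Phi$ on $L_1(\M)$ if and only if
\[
\|T\ten\id(\zeta)\|_\wedge\ge\|S\ten\id(\zeta)\|_\wedge
\]
for all projections $e\in\M$ of finite trace and all finite convex combinations
$\zeta\in L_1(\N)\ten e\M e^{op}$ of product density operators.
\end{cor}

\begin{proof}
Apply Corollary \ref{family} to the families $(T(\eta))_\eta$ and
$(S(\eta))_\eta$ indexed by the density operators $\eta$, which span $L_1(\N)$.
\end{proof}

\end{document}
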